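\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\G}{\mathbf G}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\STEP}[1]{\smallskip\noindent\emph{#1}}

\title{Validity and breakdown of the Darwin--Howie--Whelan equations\\
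and the column approximation for the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Darwin--Howie--Whelan equations, solved column by column, are the standard model for diffraction contrast in transmission electron microscopy. Known error estimates compare truncations of this model with each other. We compare it with the scattering solution of the stationary Schr\"odinger equation, including all backscattered, grazing, and evanescent waves. The crystal may contain defects and may be any fixed number of scattering lengths thick. Our estimate holds outside an exponentially small set of energies, which is empty if the specimen is slightly absorbing or not too wide. The order of the error in the wave number and the exponential rate are optimal. At an exceptional energy, a foil that the model predicts to be transparent can reflect the whole beam.
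\end{abstract}

\section{Introduction}

Diffraction contrast in transmission electron microscopy (TEM) is computed from the Darwin--Howie--Whelan (DHW) equations \cite{Dar,HW}. They replace a scattering problem in space by one small system of ordinary differential equations for each pixel of the image. The underlying model is the stationary Schr\"odinger equation
\begin{equation}\label{eq:S}
 \Delta\Psi+E\Psi+\cU(x)\Psi=0,\qquad x=(y,z)\in\R^{d-1}\times\R .
\end{equation}
The reduced potential $\cU$ vanishes outside the foil $0\le z\le z_*$. A beam with wave vector $k_0=(\kappa,\rho_0)$, $\rho_0>0$, and energy $E=|k_0|^2$ arrives from $z<0$. We scale lengths so that the crystallographic factors $2\pi$ disappear.

In a crystal with dual lattice $\Lambda^*$ one has $\cU\approx\sum_{g\in\Lambda^*}U_g(x)\ee^{\ii g\cdot x}$, where the $U_g$ vary because of strain and defects. One inserts $\Psi=\sum_g\psi_g\ee^{\ii(k_0+g)\cdot x}$, keeps a finite set $\G$ of beams $g=(g_y,g_z)$, and drops the second derivatives of the $\psi_g$. In the \emph{column approximation} all envelopes travel in the direction of $k_0$. On the column that enters the foil at $y$ this gives
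\begin{equation}\label{eq:DHW}
\begin{gathered}
 2\rho_g\,\dot\psi_g=\ii\Big(\sigma_g\psi_g+\sum_{h\in\G}U_{g-h}(y{+}zp,z)\,\psi_h\Big),\qquad
 \psi_g(0;y)=\delta_{0,g},\quad g\in\G,\\
 \text{where }\ p=\kappa/\rho_0,\quad \rho_g=\rho_0+g_z,\quad \sigma_g=|k_0|^2-|k_0{+}g|^2 .
\end{gathered}
\end{equation}

Koprucki, Maltsi, and Mielke \cite{KMM} began the mathematical study of \eqref{eq:DHW}. They asked which beams, and how many, give a reliable approximation of the solution of \eqref{eq:S}. Their theorems compare solutions of \eqref{eq:DHW} for different sets $\G$ in a perfect crystal. For the passage from \eqref{eq:S} to \eqref{eq:DHW} they refer to a calculation of Van Dyck \cite{vD}, whose beam set is not specified, and they leave the dependence on $y$ for future work. The purpose of this paper is to estimate the distance between the solutions of \eqref{eq:DHW} and of \eqref{eq:S} itself.

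The difficulty is a lack of stability. A foil with attractive mean potential is a waveguide. Waves at grazing angles can be trapped in it, and there is no uniform bound for the resolvent on the real axis. A small residual in \eqref{eq:S} therefore does not imply a small error.

We take the lattice spacing and the potential of order one. The large parameter is $k\approx|k_0|$, which is several hundred in experiments. The scattering length is then of order $k$, and we allow $z_*\le\tau k$ for any fixed $\tau$, so that multiple scattering is a leading-order effect. The potential is analytic in $y$ in a tube of radius $\alpha$. For a perfect crystal this follows from the exponential decay of $U_g$ assumed in \cite{KMM}. Let $T(E)$ and $R(E)$ be the exact transmitted and reflected waves, observed through an aperture that removes only nearly grazing directions. Let $\Phi^\G$ be the exit wave built from \eqref{eq:DHW}. Theorems \ref{th:forward} and \ref{th:main} give
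\begin{equation}\label{eq:I.main}
 \|T(E)-\Phi^\G\|\le C\Big(\frac{\cV}{k}+\cV\sup_{g\notin\G}\frac{\ee^{-\alpha|g|}}{1+|\sigma_g|}+\omega\Big)
 \quad\text{and}\quad \|R(E)\|\le\frac Ck
\end{equation}
for all $E\in[k^2,k^2{+}1]$ outside a set $\cE$ that does not depend on $\G$. For any fixed $\mu<\alpha$ and large $k$ its measure satisfies
\begin{equation}\label{eq:I.exc}
 |\cE|\le \ee^{-2\mu(k-|\kappa|)} .
\end{equation}
Here $\cV$ measures the total variation of the coefficients $U_g$ along the columns, and $\omega$ measures how much the structure and the illumination change over one atomic distance. For a plane wave on a perfect crystal in arbitrary orientation, $\cV=1$ and $\omega=0$. The constants do not depend on $\G$ or on the width of the specimen.

Estimate \eqref{eq:I.main} answers the question of beam selection. In a perfect crystal, accuracy of order $\eta\ge1/k$ is reached with $O(\log^{d-1}(1/\eta))$ explicitly given beams (Corollary \ref{co:beams}). In general no choice of beams does better than order $1/k$ (Proposition \ref{pr:order}). The estimate also justifies the column approximation. For a structure with lateral length scale $\ell\gg1$, the term $\omega$ is $O(\ell^{-1})$ for smooth strain, $O(\ell^{-1}\sqrt{\log\ell})$ for dislocations, and $O(\ell^{-1/2})$ for sharp interfaces (Section \ref{su:defects}). The same method justifies the paraxial equation behind the multislice algorithm, with error $O(k^{-2})$ and for arbitrary positions of the atoms (Theorem \ref{th:parax}).

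The set $\cE$ is empty if the specimen has width at most $c\,k^{3/2}$ and $d\ge3$, or if it has an exponentially small amount of absorption (Theorem \ref{th:all}). In general it cannot be removed. Theorem \ref{th:reflect} gives perfect crystals at normal incidence for which \eqref{eq:DHW} predicts full transmission for every $\G$, while $T(E)=0$ at some energy. In these examples $|\cE|\ge ck^{-6}\ee^{-2\alpha k}$, so the rate $2\alpha$ in \eqref{eq:I.exc} is optimal.

We know of no earlier rigorous error estimate between \eqref{eq:S} and \eqref{eq:DHW}. The column approximation is examined formally in \cite{HB,LV}, and \cite{MMK} takes it as the starting point. Karpeshina \cite{Kar} obtained high-energy asymptotics for reflection by a perfect semi-infinite crystal. The paraxial approximation was justified in vacuum in \cite{KS}, and in a white-noise limit for random media with a small artificial absorption in \cite{GP}. For compactly supported scatterers, Lafontaine, Spence, and Wunsch \cite{LSW} showed that trapping has little effect at most frequencies.

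Our proof first solves the second-order problem with the grazing waves cut off. Its solution satisfies \eqref{eq:S} up to an exponentially small residual. The microscope sees only the outgoing flux of the resulting error, and the energy integral of this flux is bounded by the residual, however strong the trapping is. Several tools are classical: the splitting into forward and backward waves \cite{Bre}, exponential weights \cite{CT} (used for the DHW equations in \cite{KMM}), and energy integration of resolvents \cite{Kato}. Lemma \ref{le:res} adapts the radial Carleman method of \cite{Dat,Vod}. Total reflection near a guided mode is a known phenomenon \cite{ST,CN}. What we add is a quantitative version at high energy.

The results have two limitations. The constants are allowed to grow exponentially in $\tau$, and we do not evaluate them for real materials. Also, the crystal in Theorem \ref{th:reflect} varies with $k$ within a fixed class. We do not know whether one fixed crystal can have exceptional energies that are arbitrarily large.

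\section{The modeling}

\subsection{The scattering problem}

Let $d\ge2$. We write $\Psi=\ee^{\ii\kappa\cdot y}u$ and regard $u$ as a function of $z$ with values in $\fh=L^2(Y)$, with norm $\|\cdot\|$. For a localized beam, $Y=\R^{d-1}$. For a plane wave, $Y$ is a torus with normalized measure on which $\R^{d-1}$ acts by translations with dense orbits, and on which the waves $\ee^{\ii g_y\cdot y}$, $g\in\Lambda^*$, are defined. This covers periodic supercells. It also covers a perfect crystal in any orientation: then $Y$ is the closure of the plane $z=0$ in the periodicity torus, and $\|\cdot\|$ is the root mean square of a quasiperiodic function. We put $D=-\ii\nabla_y$ and let $Q$ be the spectral projection onto $\{|D|\le1\}$.

Fix $\alpha,C_U,\tau>0$, $\theta,\gamma\in(0,1)$, and $\mu\in(0,\alpha)$. Let $\mathcal A$ be the space of continuous $f$ on $Y$ for which the functions $\xi\mapsto f(y{+}\xi)$ extend holomorphically and uniformly boundedly to $|\Im\xi|<\alpha$. Its norm is the supremum of these extensions. If $w\in\fh$ has bounded $D$-spectrum, analytic continuation of $\ee^{\ii\xi\cdot D}(fw)=f(\cdot{+}\xi)\ee^{\ii\xi\cdot D}w$ gives
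\begin{equation}\label{eq:conj}
 \ee^{b\cdot D}(fw)=f(\cdot-\ii b)\,\ee^{b\cdot D}w\qquad\text{for }b\in\R^{d-1},\ |b|<\alpha .
\end{equation}
Our standing assumptions on the specimen and on the beam profile $a\in\fh$ are
\begin{gather}
 z_*\le\tau k,\qquad \Im\cU\ge0,\qquad \sup_z\|\cU(\cdot,z)\|_{\mathcal A}\le C_U,\qquad \Var\cU\le C_Uk,\label{eq:A1}\\
 |\kappa|\le\theta k,\qquad \|a\|=1,\qquad Qa=a.\label{eq:A2}
\end{gather}
Here $\cU=0$ for $z\notin[0,z_*]$, and $\Var\cU$ is the total variation of $[0,z_*]\ni z\mapsto\cU(\cdot,z)\in\mathcal A$. A positive imaginary part models absorption. A perfect crystal with $|U_g|\le C\ee^{-\alpha'|g|}$ satisfies the two bounds on $\cU$ for every $\alpha<\alpha'$. They also hold for the restriction to the foil of any uniformly locally integrable potential convolved with a Gaussian. This includes uniformly separated atoms in arbitrary positions with Debye--Waller smearing.

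We keep $\kappa$ fixed and let the energy vary in $J:=[k^2,k^2{+}1]$. The distance from $\kappa$ to the grazing directions is
\[
 m:=k-|\kappa|\ge(1{-}\theta)k .
\]
On $L^2(\R;\fh)$, with norm $\|\cdot\|_2$, let $H_0=-\partial_z^2+|\kappa{+}D|^2$ and $H=H_0-\cU$. Since $\Im\cU\ge0$, the operators $\ee^{-\ii tH}$, $t\ge0$, are contractions. The outgoing solution is defined by limiting absorption from
\begin{equation}\label{eq:u}
 u_\zeta=v^{\rm in}_\zeta+(H-\zeta)^{-1}\cU v^{\rm in}_\zeta,\qquad
 v^{\rm in}_\zeta(z)=\ee^{\ii zB}a,\qquad B=\big(\zeta-|\kappa{+}D|^2\big)^{1/2},
\end{equation}
where $\zeta=E+\ii\eps$ and $\eps>0$. No waves are discarded in \eqref{eq:u}.

\subsection{Restriction to non-grazing directions}

Fix $\mu<\mu_1<\mu_2<\alpha$ and any $\delta>0$ with $2\delta\le(1{-}\theta)(1{-}\mu_1/\mu_2)$. Let $P$ be the spectral projection onto $\{|\kappa{+}D|\le(1{-}\delta)k\}$. The transmitted and the reflected wave are
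\[
 T(E)=\lim_{\eps\downarrow0}Pu_{E+\ii\eps}(z_*),\qquad R(E)=\lim_{\eps\downarrow0}Pu_{E+\ii\eps}(0)-a .
\]
We will show that these limits exist for almost every $E\in J$. At the remaining energies, every estimate for $T(E)$ or $R(E)$ refers to the upper limit as $\eps\downarrow0$.

We also need a smooth cut-off $\chi=\chi_0((\kappa{+}D)/k)$. Here $0\le\chi_0\le1$ is a fixed smooth function that equals $1$ on the ball of radius $1-2\delta$ and vanishes outside the ball of radius $1-\delta$. By the choice of $\delta$,
\begin{equation}\label{eq:chi}
 P\chi=\chi,\qquad\text{and}\qquad \chi=1\ \text{ on }\ \{\mu_2|D|\le\mu_1m\}.
\end{equation}
From now on $C$, $c$, and $k_*$ are positive constants that depend only on $\Lambda^*$ and the fixed quantities $\alpha,C_U,\tau,\theta,\gamma,\mu,\mu_1,\mu_2,\delta,\chi_0$. We always assume $k\ge k_*$. Since $2\Re B\,\Im B=\Im\zeta$, for $|\zeta-k^2|\le4$ we have on $P\fh$
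\begin{equation}\label{eq:B}
 \Re B\ge ck,\qquad \|B^{-1}\|\le C/k,\qquad \|\ee^{\ii tB}\|\le C\quad\text{for }|t|\le z_* .
\end{equation}

\subsection{The DHW equations for deformed crystals}\label{su:DHWmodel}

For $E\in J$ let $\rho_0=(E-|\kappa|^2)^{1/2}$, and define $p,\rho_g,\sigma_g$ as in \eqref{eq:DHW}. The excitation errors are $s_g=\sigma_g/(2\rho_g)$. A finite set $\G\subset\Lambda^*$ is \emph{admissible} if $0\in\G$ and $\rho_g\ge\gamma\rho_0$ for all $g\in\G$. For sequences we put $|X|_\alpha=\sum_g\ee^{\alpha|g|}|X_g|$ and $|X|_0=\sum_g|X_g|$.

The local crystal structure is described by any measurable coefficients $U=(U_g)_{g\in\Lambda^*}$ with
\begin{equation}\label{eq:cryst}
 \cU(x)=\sum_{g\in\Lambda^*}U_g(x)\,\ee^{\ii g\cdot x}+W(x),\qquad |U(x)|_\alpha\le C_U\quad\text{on }Y\times[0,z_*].
\end{equation}
This defines the remainder $W$, which accounts for instance for dislocation cores. The $U_g$ need not be continuous. A tilde denotes column coordinates, $\wt f(y,z)=f(y{+}zp,z)$. Let $V(y)$ be the total variation of $z\mapsto\wt U(y,z)$ on $[0,z_*]$ in the norm $|\cdot|_\alpha$. The quantities in the error estimate are
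\begin{gather*}
 \fb(\G)=\sup_{g\in\Lambda^*\setminus\G}\frac{\ee^{-\alpha|g|}}{1+|\sigma_g|},\qquad
 \cV=1+\|aV\|,\qquad \omega=\|Da\|+\frac1k\int_0^{z_*}\omega_0(z)\dd z,\\
 \text{where }\ \omega_0(z)=\sup_{|\xi|\le1}\big\|a\,|\wt U(\cdot{+}\xi,z)-\wt U(\cdot,z)|_\alpha\big\|+\|a\wt W(\cdot,z)\| .
\end{gather*}
Let $\psi^\G(z;y)$ solve \eqref{eq:DHW}, extended by $0$ for $g\notin\G$. The DHW exit wave $\Phi^\G\in\fh$ is
\begin{equation}\label{eq:Phi}
 \Phi^\G(y{+}z_*p)=\ee^{\ii\rho_0z_*}a(y)\sum_{g\in\G}\psi^\G_g(z_*;y)\,e_g(y,z_*),\qquad e_g(y,z):=\ee^{\ii g\cdot(y+zp,\,z)} .
\end{equation}

\section{Mathematical estimates}

Sections \ref{su:back} to \ref{su:all} reduce the Schr\"odinger equation to a first-order evolution in $z$. They use no crystal structure. Section \ref{su:main} compares this evolution with the DHW equations.

\subsection{Backscattering and exponential decay}\label{su:back}

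On $\mathcal X=C([0,z_*];P\fh)$, with the supremum norm, define
\[
 K_+v(z)=\frac\ii2B^{-1}\!\int_0^z\ee^{\ii(z-t)B}\chi\,\cU(t)v(t)\dd t,\qquad
 K_-v(z)=\frac\ii2B^{-1}\!\int_z^{z_*}\ee^{\ii(t-z)B}\chi\,\cU(t)v(t)\dd t .
\]
We consider the two equations
\begin{equation}\label{eq:v}
 v=v^{\rm in}+(K_++K_-)v\qquad\text{and}\qquad v^+=v^{\rm in}+K_+v^+ .
\end{equation}
The first is the scattering problem with $\cU$ replaced by $\chi\,\cU$. The second also omits backscattering, and is equivalent to
\begin{equation}\label{eq:oneway}
 -\ii\partial_zv^+=Bv^++\tfrac12B^{-1}\chi\,\cU v^+,\qquad v^+(0)=a .
\end{equation}
We set $\nu=2$ if $\cU\in C^2([0,z_*];\mathcal A)$ with both derivatives bounded by $C_U$, and $\nu=1$ otherwise.

\begin{proposition}[The problem with cut-off]\label{pr:cut}
For $|\zeta-k^2|<4$ both equations in \eqref{eq:v} have unique solutions in $\mathcal X$, which are holomorphic in $\zeta$. They satisfy
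\begin{equation}\label{eq:cut}
 \|v-v^+\|_{\mathcal X}\le Ck^{-\nu},\qquad \sup_z\|\ee^{\mu_2|D|}w(z)\|\le C\quad\text{for }w\in\{v,\ v^+,\ \cU v,\ \cU v^+\}.
\end{equation}
\end{proposition}

\begin{proof}
\STEP{Step 1. An oscillatory integral.} Let $A(t)=\chi\,\cU(t)$, acting on $P\fh$, and
\[
 I(s)=\int_s^{z_*}\ee^{\ii tB}A(t)\,\ee^{\ii tB}\dd t .
\]
The operator $\mathcal SA=\int_0^\infty\ee^{-rB}A\,\ee^{-rB}\dd r$ satisfies $B(\mathcal SA)+(\mathcal SA)B=A$, and $\|\mathcal SA\|\le C\|A\|/k$ by \eqref{eq:B}. Integration by parts gives
\[
 \ii I(s)=\Big[\ee^{\ii tB}\,\mathcal SA(t)\,\ee^{\ii tB}\Big]_s^{z_*}-\int_s^{z_*}\ee^{\ii tB}\,\mathcal S(\mathrm dA(t))\,\ee^{\ii tB}.
\]
Hence $\|I(s)\|\le C(\sup\|A\|+\Var A)/k\le C$. If $\nu=2$, the same bound applies to the last integral, with $\mathcal SA'$ in place of $A$. In both cases $\|I(s)\|\le Ck^{1-\nu}$.

\STEP{Step 2. Solvability.} By Fubini's theorem,
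\begin{align*}
 K_-v^{\rm in}(z)&=\tfrac\ii2B^{-1}\ee^{-\ii zB}I(z)a,\\
 K_-K_+f(z)&=-\tfrac14B^{-1}\ee^{-\ii zB}\int_0^{z_*}I(\max\{z,s\})\,B^{-1}\ee^{-\ii sB}A(s)f(s)\dd s .
\end{align*}
Thus $\|K_-v^{\rm in}\|_{\mathcal X}+\|K_-K_+\|\le Ck^{-\nu}$. The $K_\pm$ are Volterra operators with kernels bounded by $C/k$, so $\|(1-K_\pm)^{-1}\|\le\ee^{Cz_*/k}\le C$. The identity
\[
 1-K_+-K_-=(1-K_-)(1-K_+)-K_-K_+
\]
now shows that $1-K_+-K_-$ has a uniformly bounded inverse, which is holomorphic in $\zeta$. The first estimate in \eqref{eq:cut} follows from
$(1-K_+-K_-)(v-v^+)=K_-v^{\rm in}+K_-K_+v^+$.

\STEP{Step 3. Weights.} Let $|b|<\alpha$. By \eqref{eq:conj}, the functions $\ee^{b\cdot D}v$ and $\ee^{b\cdot D}v^+$ solve \eqref{eq:v} with potential $\cU(\cdot-\ii b,z)$ and profile $\ee^{b\cdot D}a$, which has norm at most $\ee^\alpha$. The bounds on the inverses used only the supremum and the variation of the potential in $L^\infty(Y)$. Hence $\|\ee^{b\cdot D}w(z)\|\le C$ for $w=v,v^+$, and by \eqref{eq:conj} also for $w=\cU v,\cU v^+$. To conclude, choose finitely many $b_j$ with $|b_j|<\alpha$ and $\max_jb_j\cdot\eta\ge\mu_2|\eta|$ for all $\eta\in\R^{d-1}$.
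\end{proof}

\subsection{Removal of the cut-off by averaging in the energy}

Let $\Im\zeta>0$. On $P\fh$ the resolvent $(H_0-\zeta)^{-1}$ has the kernel $\frac\ii2B^{-1}\ee^{\ii|z-t|B}$. So $v=v^{\rm in}+(H_0-\zeta)^{-1}\chi\,\cU v$ extends $v$ to all $z\in\R$. With $r_\zeta:=(1-\chi)\,\cU v_\zeta$ we find $(H-\zeta)(v-v^{\rm in})=\cU v^{\rm in}-r_\zeta$. By \eqref{eq:u}, \eqref{eq:chi}, and \eqref{eq:cut},
\begin{equation}\label{eq:r}
 u_\zeta-v_\zeta=(H-\zeta)^{-1}r_\zeta,\qquad \|r_\zeta\|_2\le Ck^{1/2}\ee^{-\mu_1m}.
\end{equation}
The residual $r_\zeta$ is supported in $[0,z_*]$. It is holomorphic and obeys this bound in the whole disc $|\zeta-k^2|<4$. We put $\Pi w=(Pw(0),Pw(z_*))$ and $F(\zeta)=\Pi(u_\zeta-v_\zeta)$, and define the exceptional set
\[
 \cE=\big\{E\in J:\ \limsup_{\eps\downarrow0}\|F(E{+}\ii\eps)\|>k^{-2}\big\}.
\]

\begin{theorem}[Forward scattering]\label{th:forward}
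Assume \eqref{eq:A1} and \eqref{eq:A2}. Then $T(E)$ and $R(E)$ exist for almost every $E\in J$, we have $|\cE|\le\ee^{-2\mu m}$, and
\begin{equation}\label{eq:forward}
 \|T(E)-v_E^+(z_*)\|+\|R(E)\|\le Ck^{-\nu}\qquad\text{for all }E\in J\setminus\cE .
\end{equation}
\end{theorem}

\begin{proof}
Estimate \eqref{eq:forward} follows from the definition of $\cE$, from \eqref{eq:cut}, and from $v^+(0)=a$. It remains to study $F$ on the rectangle $E\in J':=[k^2{-}1,k^2{+}2]$, $0<\eps\le1$, where $|\zeta-k^2|\le3$.

\STEP{Step 1. The outgoing flux.} Let $f$ be supported in $[0,z_*]$ and $w=(H-\zeta)^{-1}f$. For $z\ge z_*$ the function $Pw$ is a square integrable solution of the free equation, so $Pw(z)=\ee^{\ii(z-z_*)B}Pw(z_*)$. Since $\eps=2\Re B\,\Im B$,
\[
 \eps\int_{z_*}^\infty\|Pw(z)\|^2\dd z=\big\langle\Re B\,Pw(z_*),Pw(z_*)\big\rangle .
\]
The same holds on $z\le0$. With \eqref{eq:B} we obtain
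\begin{equation}\label{eq:flux}
 \|\Pi w\|^2\le Ck^{-1}\eps\|w\|_2^2 .
\end{equation}

\STEP{Step 2. Integration in $E$.} We have $(H-\zeta)^{-1}f=\ii\int_0^\infty\ee^{\ii t\zeta}\ee^{-\ii tH}f\dd t$. For fixed $f$, Plancherel's theorem gives
\[
 \int_\R\eps\|(H-E-\ii\eps)^{-1}f\|_2^2\dd E\le\pi\|f\|_2^2 .
\]
The residual depends on $\zeta$, so we expand it as $r_\zeta=\sum_n(\zeta-k^2)^nr_n$. Cauchy's estimates and \eqref{eq:r} give $\|r_n\|_2\le C4^{-n}k^{1/2}\ee^{-\mu_1m}$. Applying \eqref{eq:flux} to each term yields
\begin{equation}\label{eq:Hardy}
 \sup_{0<\eps\le1}\Big(\int_{J'}\|F(E{+}\ii\eps)\|^2\dd E\Big)^{1/2}\le Ck^{-1/2}\sum_n3^n\|r_n\|_2\le C\ee^{-\mu_1m}.
\end{equation}

\STEP{Step 3. Boundary values.} By \eqref{eq:Hardy} and Fubini's theorem there are $E_1<k^2$ and $E_2>k^2+1$ in $J'$ with $\int_0^1\|F(E_j{+}\ii\eps)\|^2\dd\eps<\infty$. Apply Cauchy's formula on $[E_1,E_2]+\ii[\eps,1]$. Let $\eps\to0$ along a sequence for which $F(\cdot+\ii\eps)$ converges weakly in $L^2$. This writes $F$ as the Cauchy integral of an $L^2$ function on $[E_1,E_2]$ plus a function holomorphic near $J$. The Cauchy integral lies in the Hardy space $H^2$ of the upper half-plane with values in $\fh\oplus\fh$. Such functions have vertical limits in norm almost everywhere \cite[Ch.~V]{SNF}. Hence $T(E)$ and $R(E)$ exist almost everywhere. Fatou's lemma and Chebyshev's inequality give $|\cE|\le Ck^4\ee^{-2\mu_1m}\le\ee^{-2\mu m}$.
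\end{proof}

The assumptions remain true when $k$ is increased. Summing over unit intervals, the exceptional energies in all of $[k^2,\infty)$ have measure at most $Ck\,\ee^{-2\mu m}$.

\subsection{Specimens without exceptional energies}\label{su:all}

Since the residual is exponentially small, even a very weak resolvent bound removes $\cE$.

\begin{theorem}[Validity at all energies]\label{th:all}
The set $\cE$ is empty in each of the following cases:
\begin{itemize}
\item[(a)] $\Im\cU\ge\ee^{-2\mu m}$ on $Y\times[0,z_*]$.
\item[(b)] $d\ge3$, $Y=\R^{d-1}$, and $|\cU(x)|\le C_U(1+|x|/R_*)^{-2}$, where $R_*=c_*k^{3/2}$ and $c_*=\sqrt{\mu(1{-}\theta)}/(C_U{+}1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $E\in J$, $0<\eps\le1$, $r=r_\zeta$, and $w=(H-\zeta)^{-1}r$. The imaginary part of $\langle(H-\zeta)w,w\rangle$ gives
\begin{equation}\label{eq:im}
 \eps\|w\|_2^2+\langle(\Im\cU)w,w\rangle\le|\langle r,w\rangle| .
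\end{equation}
In case (a), Young's inequality and the support of $r$ imply $\eps\|w\|_2^2\le\frac14\ee^{2\mu m}\|r\|_2^2$. By \eqref{eq:r} and \eqref{eq:flux}, $\|F(\zeta)\|^2\le C\ee^{-2(\mu_1-\mu)m}\le k^{-4}$.

In case (b) put $t=1+|x|/R_*$. The operator $\chi$ is a convolution in $y$ whose kernel has modulus $k^{d-1}|\check\chi_0(ky)|$. It is therefore uniformly bounded for the weight $t^2$, and $\|t^2r\|_2\le C\|t^2\cU v\|_2\le Ck^{1/2}$. Hence $\|tr\|_2^2\le\|r\|_2\|t^2r\|_2\le Ck\,\ee^{-\mu_1m}$. Now \eqref{eq:flux}, \eqref{eq:im}, and Lemma \ref{le:res} below give
\[
 \|F(\zeta)\|^2\le Ck^{-1}\|tr\|_2\|t^{-1}w\|_2\le Ck^{1/2}\ee^{-(\mu_1-\mu)m}\le k^{-4}. \qedhere
\]
\end{proof}

\begin{lemma}[Resolvent bound]\label{le:res}
In case (b), for $E\in J$ and $0<\eps\le1$,
\[
 \|t^{-1}(H-E-\ii\eps)^{-1}f\|_2\le Ck^{1/2}\ee^{\mu m}\|tf\|_2 .
\]
\end{lemma}

\begin{proof}
After conjugation with $\ee^{\ii\kappa\cdot y}$ we have $H=-\Delta-\cU$ on $\R^d$. It suffices to treat $f=(H-\zeta)w$ with $w\in C_c^\infty$. Indeed, a general $w\in H^2$ can be cut off at radius $j\to\infty$ and mollified, because $t$ times the derivatives of the cut-off stays bounded.

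Let $\varrho=|x|$, $C_1=C_U+1$, and
\[
 q=1-1/t,\qquad A=\frac{C_1^2R_*}{2E},\qquad \varphi=AR_*q .
\]
Then $q'=1/(R_*t^2)\le q/\varrho$, $\varphi'=At^{-2}$, and $0\le2\varphi\le C_1^2c_*^2k\le\mu m$. Since $A\to0$ as $k\to\infty$, the function $\cU_1=\cU+\varphi'^2-\varphi''$ satisfies $|\cU_1|\le C_1t^{-2}$.

We view $X=\varrho^{(d-1)/2}\ee^\varphi w$ and $Z=\varrho^{(d-1)/2}\ee^\varphi f$ as functions of $\varrho$ with values in $L^2(\mathbb S^{d-1})$, whose norm we write as $|\cdot|$. With $L=-\Delta_{\mathbb S^{d-1}}+\frac14(d{-}1)(d{-}3)\ge0$ the equation becomes
\[
 X''+EX-\varrho^{-2}LX=2\varphi'X'-(\cU_1+\ii\eps)X-Z .
\]
For $N=|X'|^2+E|X|^2-\varrho^{-2}\langle LX,X\rangle$ this gives
\begin{align*}
 (qN)'={}&q'\big(|X'|^2+E|X|^2\big)+\Big(\frac{2q}\varrho-q'\Big)\frac{\langle LX,X\rangle}{\varrho^2}\\
 &+4q\varphi'|X'|^2-2q\Re\big\langle(\cU_1{+}\ii\eps)X+Z,\,X'\big\rangle .
\end{align*}
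The term with $L$ is nonnegative. We use $2C_1|X||X'|\le4A|X'|^2+\frac E{2R_*}|X|^2$ and $2|Z||X'|\le q'|X'|^2+|Z|^2/q'$, and obtain
\[
 (qN)'\ge\tfrac12Eq'|X|^2-|Z|^2/q'-2\eps q|X||X'| .
\]
The function $qN$ vanishes at $0$ and at $\infty$, and $q/\varrho\le1$. Integration gives
\[
 \frac E{2R_*}\|t^{-1}w\|_2^2\le\ee^{\mu m}\Big(R_*\|tf\|_2^2+C\eps\|w\|_2\big(\|w\|_2+\|\nabla w\|_2\big)\Big).
\]
As in \eqref{eq:im}, $\eps\|w\|_2^2\le|\langle f,w\rangle|$. The real part gives $\|\nabla w\|_2^2\le Ck^2\|w\|_2^2+|\langle f,w\rangle|$. So the term with $\eps$ is at most $Ck\|tf\|_2\|t^{-1}w\|_2$. The resulting quadratic inequality gives $\|t^{-1}w\|_2\le C(R_*/k)\ee^{\mu m}\|tf\|_2$.
\end{proof}

\subsection{The error of the DHW equations}\label{su:main}

We first collect bounds for \eqref{eq:DHW} that are uniform in $\G$. The two bounds in \eqref{eq:L1} are versions, for variable coefficients, of the weighted estimate and the energy estimate of \cite{KMM}. We write $\Sigma=\operatorname{diag}(\sigma_g)$.

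\begin{lemma}[Bounds along a column]\label{le:col}
For admissible $\G,\G'$, all $y\in Y$, $\xi\in\R^{d-1}$, and $z\in[0,z_*]$,
\begin{align}
 &|\psi^\G(z;y)|_\alpha\le C,\qquad |\Sigma\psi^\G(z;y)|_\alpha\le C(1+V(y)),\label{eq:L1}\\
 &|\psi^\G(z;y{+}\xi)-\psi^\G(z;y)|_\alpha\le\frac Ck\int_0^{z_*}|\wt U(y{+}\xi,t)-\wt U(y,t)|_\alpha\dd t,\label{eq:L2}\\
 &|\psi^\G(z;y)-\psi^{\G'}(z;y)|_0\le C(1+V(y))\big(\fb(\G)+\fb(\G')\big).\label{eq:L3}
\end{align}
\end{lemma}

\begin{proof}
Write \eqref{eq:DHW} as $\dot\psi=\ii M(\Sigma+\mathbb U)\psi$ with $M=\operatorname{diag}(1/2\rho_g)$. The real diagonal matrix $M\Sigma$ generates isometries for $|\cdot|_\alpha$ and $|\cdot|_0$. In both norms, $M\mathbb U$ and $\mathbb UM$ are bounded by $C/k$. Since $z_*\le\tau k$, Gronwall's inequality bounds the propagators of $\ii M(\Sigma+\mathbb U)$ and of $\ii(\Sigma+\mathbb U)M$ by $C$. This gives the first bound in \eqref{eq:L1}, and Duhamel's formula gives \eqref{eq:L2}.

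If $V(y)<\infty$, the vector $X=(\Sigma+\mathbb U)\psi$ has bounded variation and satisfies
\[
 \mathrm dX=\ii(\Sigma+\mathbb U)MX\dd z+(\mathrm d\mathbb U)\psi .
\]
Since $\sigma_0=0$, we have $|X(0)|_\alpha\le C_U$. Hence $|X|_\alpha\le C(1+V(y))$, which completes \eqref{eq:L1}.

For \eqref{eq:L3} we compare both sets with their union, so we may assume $\G\subset\G'$. By \eqref{eq:L1},
\[
 \sum_{g\notin\G}|\psi^{\G'}_g|\le\fb(\G)\big(|\psi^{\G'}|_\alpha+|\Sigma\psi^{\G'}|_\alpha\big)\le C(1+V(y))\,\fb(\G).
\]
The restriction of $\psi^{\G'}$ to $\G$ solves the system for $\G$ with a source bounded by $C/k$ times this sum. Duhamel's formula finishes the proof.
\end{proof}

\begin{theorem}[Validity of the DHW equations in column approximation]\label{th:main}
Assume \eqref{eq:A1} and \eqref{eq:A2}. For every $E\in J\setminus\cE$, every decomposition \eqref{eq:cryst}, and every admissible $\G$,
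\begin{equation}\label{eq:main}
 \|T(E)-\Phi^\G\|\le C\Big(\frac\cV k+\cV\,\fb(\G)+\omega\Big).
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{th:forward} we may replace $T(E)$ by $v^+_E(z_*)$.

\STEP{Step 1. Lateral regularity.} Put $\phi_g=a\psi_g^\G$ and $f_g=\sum_h\wt U_{g-h}\phi_h$ for all $g\in\Lambda^*$. Let $[f]=\|\min\{1,|D|\}f\|$. The mean of $|\ee^{\ii\xi\cdot\eta}-1|^2$ over $|\xi|\le1$ is at least $c\min\{1,|\eta|^2\}$. Therefore
\[
 \|(1-Q)f\|+\|DQf\|\le2[f]\le C\sup_{|\xi|\le1}\|f(\cdot{+}\xi)-f\| .
\]
Write $\Delta_\xi f=f(\cdot{+}\xi)-f$. We have $\Delta_\xi\phi_g=(\Delta_\xi a)\,\psi_g(\cdot{+}\xi)+a\,\Delta_\xi\psi_g$ and
$\Delta_\xi f_g=\sum_h\big(\wt U_{g-h}(\cdot{+}\xi)\Delta_\xi\phi_h+(\Delta_\xi\wt U_{g-h})\phi_h\big)$.
So \eqref{eq:L1} and \eqref{eq:L2} give, at depth $z$,
\begin{equation}\label{eq:phi}
\begin{aligned}
 \|\phi_g\|+\|f_g\|&\le C\ee^{-\alpha|g|},&\qquad |\sigma_g|\,\|\phi_g\|&\le C\cV\,\ee^{-\alpha|g|},\\
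 [\phi_g]&\le C\omega\,\ee^{-\alpha|g|},& [f_g]&\le C(\omega+\omega_0(z))\,\ee^{-\alpha|g|}.
\end{aligned}
\end{equation}

\STEP{Step 2. The ansatz.} The set $\{g\in\Lambda^*:|g|\le\sqrt k\}$ is admissible and has $\fb\le\ee^{-\alpha\sqrt k}\le C/k$. By \eqref{eq:L3} it suffices to prove \eqref{eq:main} for this set, which we now call $\G$. Let
\[
 \beta(\eta)=\big(E-|\kappa{+}\eta|^2\big)^{1/2},\qquad \Omega(\eta)=\beta(\eta)-\rho_0+p\cdot\eta .
\]
Then $\beta(0)=\rho_0$ and $\nabla\Omega(0)=0$. On the ball $|\kappa{+}\eta|\le(1{-}\delta)k$ we have $\beta\ge ck$, $|\nabla\beta|\le C$, and $|\nabla^2\beta|\le C/k$. By \eqref{eq:oneway}, the function $\hat v(y,z)=\ee^{-\ii\rho_0z}v^+(y{+}zp,z)$ satisfies
\[
 \mathcal L\hat v=0,\quad \hat v(0)=a,\qquad\text{where }\ \mathcal L=-\ii\partial_z-\Omega(D)-\tfrac12B^{-1}\chi\,\wt\cU .
\]
We compare it with $\hat\Phi=\sum_{g\in\G}e_gQ\phi_g$. We have $\hat\Phi(0)=a$. All frequencies of $\hat\Phi$ lie in $|\eta|\le\sqrt k+1$, where $\chi=1$.

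\STEP{Step 3. The residual.} Put $\beta_g=\beta(g_y)$. Then $\beta_g^2-\rho_g^2=\sigma_g$, and hence
\[
 s_g+\rho_g-\beta_g=\frac{(\beta_g-\rho_g)^2}{2\rho_g},\qquad |\beta_g-\rho_g|\le C\min\big\{|g|,\,|\sigma_g|/k\big\}.
\]
We also have $-\ii\partial_ze_g=(\Omega(g_y)+\rho_g-\beta_g)e_g$ and, for $g\in\G$, $-\ii\partial_z\phi_g=s_g\phi_g+f_g/(2\rho_g)$. It follows that
\begin{align*}
 \mathcal L\hat\Phi=\sum_{g\in\G}e_g\Big\{&\frac{(\beta_g-\rho_g)^2}{2\rho_g}Q\phi_g+\big(\Omega(g_y)-\Omega(g_y{+}D)\big)Q\phi_g\\
 &+\frac12\Big(\frac1{\rho_g}-\frac1{\beta(g_y{+}D)}\Big)Qf_g\Big\}+\frac12B^{-1}\chi Z,
\end{align*}
where $Z=\sum_{g\in\G}e_gQf_g-\wt\cU\hat\Phi$. The three terms in braces are bounded in norm by
\[
 Ck^{-2}|g|\,|\sigma_g|\,\|\phi_g\|,\qquad Ck^{-1}(1+|g|)\,[\phi_g],\qquad Ck^{-2}(1+|g|)\,\|f_g\| .
\]
Using \eqref{eq:cryst} and $e_ge_h=e_{g+h}$ we rewrite
\[
 Z=\sum_{g\in\G}e_g\big((Q{-}1)f_g+\wt\cU(1{-}Q)\phi_g-\wt W\phi_g\big)-\sum_{g\notin\G}e_gf_g .
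\]
Since $\sum_g|\phi_g|\le C|a|$ pointwise, \eqref{eq:phi} gives $\|Z\|\le C(\omega+\omega_0(z)+1/k)$. Summing over $g$ we arrive at
\[
 \|\mathcal L\hat\Phi(z)\|\le\frac Ck\Big(\frac\cV k+\omega+\omega_0(z)\Big).
\]

\STEP{Step 4. Gronwall estimate.} On $P\fh$ the operator $\Omega(D)$ is self-adjoint and $\|B^{-1}\chi\,\wt\cU\|\le C/k$. Hence $\|\hat v(z_*)-\hat\Phi(z_*)\|\le C(\cV/k+\omega)$. By \eqref{eq:phi}, removing $Q$ from $\hat\Phi$ costs at most $C\omega$. In view of \eqref{eq:Phi} this proves \eqref{eq:main}.
\end{proof}

\section{Special approximations}

We now apply the estimates to the models used in practice. Throughout this section $E\in J\setminus\cE$.

\subsection{Beam selection in a perfect crystal}

Let $Y$ be a torus, $a=1$, $W=0$, and let the $U_g$ be constant. Then $\cV=1$ and $\omega=0$. The quantity $\fb(\G)$ is an envelope of the ratios $|U_g|/|\sigma_g|$ that are used, following Bethe \cite{Bet}, to distinguish strong and weak beams.

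\begin{corollary}[Which beams, and how many]\label{co:beams}
For $1/k\le\eta\le1/2$ let
\[
 \G_\eta=\big\{g\in\Lambda^*:\ (1+|\sigma_g|)\,\ee^{\alpha|g|}\le1/\eta\big\}.
\]
Then $\|T(E)-\Phi^{\G_\eta}\|\le C\eta$, and $\G_\eta$ has at most $C\log^{d-1}(1/\eta)$ elements.
\end{corollary}

\begin{proof}
For $g\in\G_\eta$ we have $|g|\le\alpha^{-1}\log(1/\eta)\le\sqrt k$. So $\G_\eta$ is admissible, and $\fb(\G_\eta)\le\eta$. Moreover $2|k_0\cdot g|\le|\sigma_g|+|g|^2\le2k$. Thus $\G_\eta$ lies within distance $1$ of a disc of radius $\alpha^{-1}\log(1/\eta)$ in the hyperplane $k_0^\perp$.
\end{proof}

\subsection{Images of defects}\label{su:defects}

A bright-field or dark-field image is formed by an objective aperture around one beam $\hat g$. We model the aperture by the spectral projection $P_{\hat g}$ onto $\{|D-\hat g_y|\le r\}$, where $0<r\le1$. The exact image, indexed by columns, is $I_{\hat g}(y)=|P_{\hat g}T(E)|^2(y{+}z_*p)$.

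\begin{corollary}[TEM images]\label{co:image}
Let $\G$ be admissible, $\hat g\in\G$, and $|g_y-\hat g_y|>2r$ for all other $g\in\G$. Then
\[
 \big\|\,I_{\hat g}-|a|^2\,|\psi^\G_{\hat g}(z_*;\cdot)|^2\,\big\|_{L^1(Y)}\le C\Big(\frac\cV k+\cV\,\fb(\G)+\frac\omega r\Big).
\]
\end{corollary}

\begin{proof}
We have $\|(1-P_{\hat g})(e_{\hat g}\phi_{\hat g})\|\le[\phi_{\hat g}]/r$, and $\|P_{\hat g}(e_g\phi_g)\|\le[\phi_g]/r$ for the other $g\in\G$. By \eqref{eq:main} and \eqref{eq:phi}, the two amplitudes differ in $\fh$ by at most the stated bound. Both have norm at most $C$, so the Cauchy--Schwarz inequality applies.
\end{proof}

To evaluate $\omega$ for typical defects, let $Y=\R^{d-1}$, $2\le\ell\le k$, and $a=\ell^{-(d-1)/2}a_0(y/\ell)$ with $\|a_0\|=1$ and $Qa_0=a_0$. Let $\mathcal G$ be a fixed Gaussian on $\R^d$, and inside the foil let
\[
 \cU=\mathcal G*\sum_gc_g(y/\ell,z/k)\,\ee^{\ii g\cdot x},\qquad c_{-g}=\overline{c_g},\qquad |\mathbf c(X)|_0\le C_0,
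\]
where $\mathbf c=(c_g)_g$. For example, a displacement field $\mathbf u$ corresponds to $c_g=c_g^0\ee^{-\ii g\cdot\mathbf u}$. We allow $\mathbf c$ to be singular on a closed set $S$ of codimension $j\in\{1,2\}$, in the sense that
\[
 |\mathbf c(X{+}\Xi)-\mathbf c(X)|_0\le C_0|\Xi|\Big(1+\frac1{\dist(X,S)}\Big),\qquad
 |\{\dist(\cdot,S)<t\}|\le C_0t^j\ \text{ for }t\le1 .
\]
Smooth strain corresponds to $S=\emptyset$, dislocation lines to $j=2$, and stacking faults or faceted inclusions to $j=1$.

\begin{proposition}[Accuracy of the column approximation]
In this setting \eqref{eq:A1} and \eqref{eq:cryst} hold with $U_g=\widehat{\mathcal G}(g)\,c_g(y/\ell,z/k)$ and with $C_U$ independent of $k$ and $\ell$. With $C$ depending also on $C_0$ and $\mathcal G$,
\[
 \omega\le C\ell^{-1}\ \text{ if }S=\emptyset,\qquad \omega\le C\ell^{-1}\sqrt{\log\ell}\ \text{ if }j=2,\qquad \omega\le C\ell^{-1/2}\ \text{ if }j=1 .
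\]
\end{proposition}

\begin{proof}
The first claim holds because $\mathcal G$ and its derivatives are integrable uniformly in the complex tube, and because $\widehat{\mathcal G}(g)=\int\mathcal G(x)\ee^{-\ii g\cdot x}\dd x$ is a Gaussian. With $X=(y/\ell,z/k)$ we have
\[
 |W(x)|\le\int\mathcal G(x')\,\big|\mathbf c\big(X-(y'/\ell,z'/k)\big)-\mathbf c(X)\big|_0\dd x' .
\]
So $|W(x)|$ and $\sup_{|\xi|\le1}|U(y{+}\xi,z)-U(y,z)|_\alpha$ are at most $C\ell^{-1}+C\min\{1,(\ell\dist(X,S))^{-1}\}$. In the variable $X$, the measure $k^{-1}|a(y{-}zp)|^2\dd y\dd z$ on the foil has bounded density and mass at most $\tau$. Since $\|Da\|\le1/\ell$, the Cauchy--Schwarz inequality gives
\[
 \omega^2\le C\ell^{-2}+C\int_{\dist(X,S)<1}\min\big\{1,(\ell\dist(X,S))^{-2}\big\}\dd X .
\]
A dyadic decomposition in the distance gives the three bounds.
\end{proof}

The factor $\cV$ is bounded whenever the variation of $\mathbf c$ along the columns is bounded in mean square. This holds for instance if $S=\emptyset$ and $|\kappa|\le\ell$. The lateral scale $\ell$ thus only has to be large compared with the atomic spacing. It may be far smaller than the thickness of the foil.

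\subsection{The paraxial approximation}

Structures without scale separation are simulated by the multislice algorithm \cite{CM}. It is a splitting scheme for the paraxial equation
\begin{equation}\label{eq:parax}
 2\ii|k_0|\,\partial_z\phi=\big(|\kappa{+}D|^2-\cU\big)\phi,\qquad\phi(0)=a .
\end{equation}

\begin{theorem}[Paraxial approximation]\label{th:parax}
If $|\kappa|\le1$, then $\|T(E)-\ee^{\ii|k_0|z_*}\phi(z_*)\|\le Ck^{-\nu}$.
\end{theorem}

\begin{proof}
Divide \eqref{eq:parax} by $-2|k_0|$. By \eqref{eq:oneway}, the function $w=\ee^{-\ii|k_0|z}v^+$ solves the resulting equation with the residual
\[
 \Big(B-|k_0|+\frac{|\kappa{+}D|^2}{2|k_0|}\Big)Pw+\frac12\big(B^{-1}\chi-|k_0|^{-1}\big)\,\cU w .
\]
Both Fourier multipliers are bounded by $Ck^{-3}(1+|\eta|)^4$. By \eqref{eq:cut} the residual is $O(k^{-3})$. The evolution \eqref{eq:parax} is contractive, so $\|w(z_*)-\phi(z_*)\|\le Ck^{-2}$. Now apply \eqref{eq:forward}.
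\end{proof}

For smeared atoms in arbitrary positions we have $\nu=2$.

\section{Examples that show optimality}

In both examples $\Lambda^*=\Z^d$, $Y=(\R/2\pi\Z)^{d-1}$, $\kappa=0$, and $a=1$. The crystal is perfect and the potential is real. The waves $T(E)$ and $R(E)$ turn out to be constants.

\subsection{Total reflection at an exceptional energy}

For a large integer $n$ put $k^2=n^2-1$ and $\lambda=\ee^{-\alpha n}$. Choose $z_*\in[n,n{+}1]$ with $nz_*\in\pi+2\pi\Z$, and let
\[
 \cU=1+2\lambda\cos(ny_1)\qquad\text{for }0\le z\le z_* .
\]
Then \eqref{eq:A1} and \eqref{eq:cryst} hold with $C_U=3$ and $\tau=2$.

\begin{theorem}[Breakdown of the DHW equations]\label{th:reflect}
For all $E\in J$ and all admissible $\G$ one has $|\psi_0^\G(z_*)|=1+O(\lambda)$ and $\|\Phi^\G\|=1+O(\lambda)$. However, for large $n$ there is an interval $J_0\subset\cE$ with
\[
 |J_0|\ge c\,k^{-6}\ee^{-2\alpha k}
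\]
on which $|T(E)|\le1/2$. At some $E\in J_0$ we have $T(E)=0$ and $|R(E)|=1$.
\end{theorem}

\begin{proof}
By Duhamel's formula, $\psi^\G$ differs from $(\ee^{\ii z/(2\rho_0)}\delta_{0,g})_g$ by $O(\lambda)$ in $|\cdot|_0$. This is the first claim. Below, $\approx$ means equality up to $O(n^C\lambda)$, and scalar products are taken in $L^2(0,z_*)$.

\STEP{Step 1. Elimination of the closed channels.} The span of $c_0=1$ and $c_j=\sqrt2\cos(jny_1)$, $j\ge1$, is invariant under $H$. The projection $P$ keeps only the coefficient $u_0(z)$ of $c_0$.

Let $H_1=-\partial_z^2-\mathbf 1_{[0,z_*]}$ on $L^2(\R)$. Its lowest eigenvalue is $q^2-1$, where $\cos(qz_*/2)=q$ and $qz_*\to\pi$. The next one is $q_2^2-1$ with $q_2z_*\to2\pi$. On $[0,z_*]$ the normalized ground state is $\varphi=N\cos(q(z-z_*/2))$ with $N\asymp n^{-1/2}$. In particular,
\begin{equation}\label{eq:gs}
 |\varphi'(z_*)|\le\varphi(z_*)=Nq\asymp n^{-3/2}.
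\end{equation}
The compression $H_c$ of $H$ to the channels $j\ge1$ differs from $\bigoplus_{j\ge1}(H_1+j^2n^2)$ by at most $2\lambda$ in norm. So $H_c$ has a simple eigenvalue $E_c\approx k^2+q^2$ at distance at least $cn^{-2}$ from the rest of its spectrum. Its normalized eigenvector can be chosen real, with a first component whose restriction to $[0,z_*]$ is $f\approx\varphi$ in $L^2$. Channel $0$ couples only to channel $1$, with coefficient $\sqrt2\lambda$. Solving for the channels $j\ge1$ gives
\begin{equation}\label{eq:Fesh}
 (H_1-\zeta)u_0=2\lambda^2\Big(\frac{\langle u_0,f\rangle}{E_c-\zeta}\,f+M(\zeta)u_0\Big).
\end{equation}
Here $M(\zeta)$ acts on $L^2(0,z_*)$. It is holomorphic, with norm at most $Cn^2$, for $|\zeta-E_c|\le cn^{-2}/2$.

\STEP{Step 2. The open channel.} Let $e$ solve $(H_1-\zeta)e=0$ with
\[
 e=\ee^{\ii\sqrt\zeta z}+r_0\,\ee^{-\ii\sqrt\zeta z}\ \text{ for }z\le0,\qquad e=t_0\,\ee^{\ii\sqrt\zeta(z-z_*)}\ \text{ for }z\ge z_*,
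\]
and let $\check e(z)=e(z_*{-}z)$. The wave numbers inside and outside the foil have ratio $1+O(n^{-2})$. Hence $r_0=O(n^{-2})$, $|t_0|\asymp1$, and $e$ and $\partial_\zeta e$ are bounded on $[0,z_*]$. The outgoing resolvent $\mathcal R$ of $H_1$ has the kernel $\ii\,e(\max\{z,z'\})\,\check e(\min\{z,z'\})/(2\sqrt\zeta\,t_0)$. It is uniformly bounded on $L^2(0,z_*)$.

Now take $\zeta=E_c$ and put $A=\langle e,\varphi\rangle=\langle\check e,\varphi\rangle$. The kernel and Green's formula give
\begin{equation}\label{eq:Gamma}
 \mathcal R\varphi(0)=\mathcal R\varphi(z_*)=\frac{\ii A}{2\sqrt{E_c}},\qquad
 \langle\mathcal R\varphi,\varphi\rangle=\Gamma_1+\ii\Gamma,\qquad \Gamma=\frac{|A|^2}{2\sqrt{E_c}},
\end{equation}
with real $\Gamma_1=O(1)$. Inside the foil $e+\check e=b\cos(k'(z-z_*/2))$, where $k'=\sqrt{E_c+1}=n+O(n^{-3})$ and $|b|\to2$. The solution $(e+\check e)/b$ is real on $\R$. Its form for $z\le0$ shows that $S:=r_0+t_0$ equals $b/\bar b$. Direct integration gives
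\[
 A=b\;\frac{k'\sin(k'z_*/2)\,\varphi(z_*)+\cos(k'z_*/2)\,\varphi'(z_*)}{k'^2-q^2}.
\]
By the choice of $z_*$ we have $|\sin(k'z_*/2)|\to1$. With \eqref{eq:gs} we conclude that
\begin{equation}\label{eq:A}
 A^2=S|A|^2,\qquad |A|\asymp n^{-5/2},\qquad\Gamma\asymp n^{-6}.
\end{equation}

\STEP{Step 3. The resonance.} Let $\zeta=E_c+2\lambda^2s$ with $s=O(1)$ and $\Im s>0$. Put $e_1=(1-2\lambda^2\mathcal RM)^{-1}e$ and $w_1=(1-2\lambda^2\mathcal RM)^{-1}\mathcal Rf$. On $[0,z_*]$ the outgoing solution of \eqref{eq:Fesh} is
\[
 u_0=e_1-\frac{\langle e_1,f\rangle}{s+\langle w_1,f\rangle}\,w_1 .
\]
Uniformly on $[0,z_*]$ we have $e_1\approx e$ and $w_1\approx\mathcal R\varphi$, with the right-hand sides taken at $E_c$. The denominator has imaginary part at least $\Gamma/2$, so the formula extends continuously to real $s$.

Set $s=\xi\Gamma-\Gamma_1$ with $|\xi|\le1/2$. The corresponding energies form an interval $J_0\subset J$ of length $2\lambda^2\Gamma\asymp k^{-6}\ee^{-2\alpha k}$. Since $T=u_0(z_*)$ and $R=u_0(0)-1$, formulas \eqref{eq:Gamma} and \eqref{eq:A} give, uniformly in $\xi$,
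\[
 T=S\,\frac\xi{\xi+\ii}+o(1),\qquad R=-S\,\frac\ii{\xi+\ii}+o(1).
\]
Thus $|T|\le1/2\le|R|$ on $J_0$, and $J_0\subset\cE$ by \eqref{eq:forward}.

Finally, $u(z)\pm u(z_*{-}z)$ are solutions as well. The potential is real and the closed channels carry no flux, so flux conservation gives $|R\pm T|=1$. Hence $T/R=\ii\xi+o(1)$ is purely imaginary. It is continuous in $\xi$ and therefore has a zero.
\end{proof}

\subsection{No beam set improves the order $1/k$}

Let $k\in\mathbb N+\frac14$, $E=k^2$, $z_*=2\pi k$, and $\cU=2\sin z$ for $0\le z\le z_*$. The residual $r_\zeta$ vanishes, so $\cE=\emptyset$.

\begin{proposition}[Optimal order]\label{pr:order}
For large $k$ and every admissible $\G$ one has $\|T(E)-\Phi^\G\|\ge1/(3k)$.
\end{proposition}

\begin{proof}
Since $\int_0^{z_*}\sin z\dd z=1$, Theorem \ref{th:parax} with $\nu=2$ gives $\ee^{-\ii kz_*}T(E)=1+\ii/k+O(k^{-2})$.

Only the beams $g=(0,j)$ are excited, and we label them by $j$. We have $U_{\pm1}=\mp\ii$, $s_{\pm1}=\mp1+\frac1{2(k\pm1)}$, and $s_j-s_{j+1}\ge1/2$ for admissible beams. The amplitudes $X_j=\ee^{-\ii s_jz}\psi_j$ solve $\dot X=A(z)X$ with $A_{jl}=\frac{\ii U_{j-l}}{2\rho_j}\ee^{\ii(s_l-s_j)z}$. Both $A$ and $A_1(z)=\int_0^zA$ have norm $O(1/k)$ for $|\cdot|_0$. Integration by parts gives
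\[
 X(z)=X(0)+A_1(z)X(z)-\int_0^zA_1AX\dd t .
\]
Hence $X=X(0)+O(1/k)$, and on the right we may replace $X$ by $X(0)$ at the cost $O(k^{-2})$. The components $\pm2$ of $A_1AX(0)$ oscillate with the frequencies $s_{\pm1}$ and $s_{\pm2}$, so their integrals are $O(k^{-2})$. If $\pm1\in\G$, this beam contributes, up to $O(k^{-2})$,
\[
 \psi_{\pm1}(z_*)\,\ee^{\pm\ii z_*}=\frac{U_{\pm1}}{\sigma_{\pm1}}\big(\ee^{\ii(s_{\pm1}\pm1)z_*}-\ee^{\pm\ii z_*}\big)=\frac{\pm1-\ii}{2k}.
\]
Up to the same order it adds $-\ii z_*/(4\rho_0\rho_{\pm1}s_{\pm1})=\pm\ii\pi/(2k)$ to $\psi_0(z_*)$. Therefore
\[
 k\big(\ee^{-\ii kz_*}\Phi^\G-1\big)=\sum_{j\in\G\cap\{\pm1\}}\frac{j-\ii+\ii\pi j}2+O(1/k).
\]
The sum equals $0$, equals $-\ii$, or has real part $\pm1/2$. In each case its distance from $\ii$ is at least $1/2$.
\end{proof}

The set $\G_{1/k}$ of Corollary \ref{co:beams} thus attains the best order that \eqref{eq:DHW} can guarantee. Agreement of two DHW computations beyond order $1/k$ does not imply the same agreement with the Schr\"odinger equation.

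\end{document}
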